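# The quadratic rough Heston model always has a stationary regime, and its tails are Pareto

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a scalar mean-reverting stochastic Volterra equation with a completely monotone kernel has a unique integrable stationary regime, for every Lipschitz diffusion coefficient, however large or degenerate. Solutions converge to this regime at the optimal rate. For the quadratic rough Heston model we represent the stationary law and prove a Kesten–Goldie theorem: volatility and returns have exact power-law tails, with a common index $p\in(1,\infty)$. The usual second-moment stability condition is therefore not needed for stationarity. It is equivalent to $p>2$.

## 1. Introduction

Consider

$$X_t=\xi+\int_0^tK(t-s)\big[(f(X_s)-\lambda X_s)\,ds+\sigma(X_s)\,dW_s\big].\tag{1}$$

We assume throughout that:

- $\lambda>0$, $f$ is Lipschitz and nonincreasing, and $\sigma$ is Lipschitz;
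- $K$ is completely monotone, $\int_0^\infty K=\infty$, and $\int_0^hK^2\le Ch^{2H}$ for $h\le1$ and some $H>0$.

The main example is the fractional kernel $K(t)=t^{H-1/2}/\Gamma(H+\frac12)$ with $0<H<\frac12$. Define $k$, $R$ and $\nu$ by

$$k+\lambda K*k=K,\qquad R(t)=\lambda\int_t^\infty k,\qquad \nu=\mathrm{Lip}(\sigma)^2\,\|k\|_2^2 .$$

For the fractional kernel, $R(t)$ is of order $t^{-H-1/2}$ at infinity. Gamma kernels and finite positive sums of decaying exponentials also occur as $k$.

The quadratic rough Heston model [GJR] is the case

$$f\equiv\lambda m,\qquad \sigma(x)=\beta\sqrt{(x-b)^2+\gamma^2},\qquad \beta,\gamma>0,\quad m,b\in\mathbb R.\tag{2}$$

Up to a constant factor, $\sigma(X)$ is the spot volatility and $\int\sigma(X)\,dW$ is the cumulative return.

### Previous results

Pagès [P] showed that (1) with affine drift has no square-integrable stationary solution, apart from Markovian and degenerate cases. He multiplied $\sigma$ by a deterministic stabilizer $\varsigma(t)$ to make the first two moments constant. Under conditions at least as strong as $\nu<1$ for the limiting equation, he proved that the time-shifted solutions are tight and that their limit points share a covariance. He left uniqueness of the limit open. Gnabeyeu and Pagès [GP] extended this theory.

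Limit laws and stationary regimes have been obtained in three settings:

- affine equations, through Riccati equations [FJ, JPS, GPR];
- Lipschitz coefficients satisfying smallness conditions [BBF, BBCF];
- exponentially decaying kernels, with uniform ellipticity and a Lyapunov condition [Ha]. This work covers systems, which we do not, but excludes the fractional kernel.

None of these covers the rough model (2) when $\nu\ge1$.

For $K=1$, model (2) is a Pearson diffusion. It is always ergodic and has tail index $1+1/\nu$ [FS]. The Kesten–Goldie theorem [Ke, Go] gives such tails for finite-dimensional linear recursions. I know of no earlier tail theorem for the rough model, for any $\nu$.

### New results

Let $W$ be a two-sided Brownian motion relative to a filtration $(\mathcal F_t)_{t\in\mathbb R}$.

**Theorem A.** No condition on $\nu$ is needed for the following.

(i) There is a unique continuous adapted process $\bar X$ with $\sup_tE|\bar X_t|<\infty$ such that

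$$\bar X_t=\int_{-\infty}^tk(t-s)\big[f(\bar X_s)\,ds+\sigma(\bar X_s)\,dW_s\big],\qquad t\in\mathbb R,\tag{3}$$

the improper integral being a limit in probability. It is strictly stationary and mixing.

(ii) For $\xi\in L^1(\mathcal F_0)$, the solution of (1) satisfies

$$E\sup_{t\le u\le t+1}|X_u-\bar X_u|\le C(1+E|\xi|)\,R(t),\qquad t\ge1.$$

This rate is exact when $f\equiv\lambda m$ and $E\xi\ne m$.

(iii) Replace $\sigma(X_s)$ in (1) by $\varsigma(s)\sigma(X_s)$, where $\varsigma$ is bounded, Borel and tends to $\varsigma_\infty$. Then the left side in (ii) tends to zero, where $\bar X$ is the stationary solution for $\varsigma_\infty\sigma$.

Part (iii) answers Pagès's uniqueness question. Part (i) is consistent with his negative result, because $\bar X$ starts from a whole random past rather than a single value.

**Theorem B.** Assume (2). Let $B$ be a Brownian motion, and let $U$ solve $U_t=k(t)+\beta\int_0^tk(t-s)U_s\,dB_s$.

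(i) With $\mathcal N$ an independent standard normal variable,

$$\bar X_0\overset d=b+(m-b)\,\lambda\int_0^\infty U_t\,dt+\beta\gamma\Big(\int_0^\infty U_t^2\,dt\Big)^{1/2}\mathcal N .$$

(ii) The number $p=\sup\{q>0:E(\int_0^\infty U)^q<\infty\}$ lies in $(1,\infty)$. Let $\mathcal R_h=\int_0^h\sigma(\bar X)\,dW$ for $h>0$. There are constants $C_\pm,C_{h,\pm}\in(0,\infty)$ such that, as $x\to\infty$,

$$P(\pm\bar X_0>x)\sim C_\pm x^{-p},\qquad P(\pm\mathcal R_h>x)\sim C_{h,\pm}x^{-p}.$$

Moreover, $x^pP\big(\int\bar X_{-s}\,\mu(ds)>x\big)$ has a finite limit for every finite signed measure $\mu$ on $[0,\infty)$.

(iii) For fixed $k$, the map $\nu\mapsto p$ is a decreasing homeomorphism from $(0,\infty)$ onto $(1,\infty)$. It equals $2$ at $\nu=1$, and $\nu(p-1)$ is nonincreasing.

In particular, the stationary spot variance has a Pareto tail of index $p/2$.

### Method and credit

Theorem A turns positivity of linear Volterra equations into a contraction in $L^1$. Positivity and comparison principles for completely monotone kernels are known [Al, CF]; we prove the version we need.

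Theorem B(i) uses time reversal, as in the identities of Bougerol and Dufresne [ADY]. For the fractional kernel, $U$ is, up to normalization, the partition function of the continuum pinning model [CSZ].

We study $U$ at the level crossings of a martingale. The use of convexity and near-multiplicativity at these crossings comes from the work of Junk [Ju] and Junk and Lacoin [JL] on directed polymers, which gives tail bounds up to constants. To obtain exact asymptotics we prove a renewal theorem on a compact space of memory profiles. It requires no spectral gap.

## 2. Linear equations

For a measure $\mu$ on $[0,\infty)$, write $\mu(t)=\mu([0,t])$, and let $\|\mu\|$ be its total variation. Positive constants $c,C$ may change from line to line.

We use the following fact about Laplace transforms [SSV, Theorem 7.3]. If $g\ne0$ is completely monotone and locally integrable, then

$$1/\hat g(z)=\kappa_0+\kappa z+\int_0^\infty(1-e^{-zt})\pi(t)\,dt,\tag{4}$$

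with $\kappa_0,\kappa\ge0$ and $\pi$ completely monotone. Conversely, every unbounded function of this form is $1/\hat g$ for such a $g$.

From now on $\kappa$ and $\pi$ refer to $g=K$, for which $\kappa_0=0$. Since $1/\hat k=\lambda+1/\hat K$, the function $k$ is completely monotone, $0<k\le K$, and $\int k=1/\lambda$. Hence $k\in L^2$, $tk(t)\le1/\lambda$, and

$$\int_0^\infty(k(t)-k(t+h))^2\,dt\le\int_0^hk^2\le Ch^{2H}\qquad(h\le 1).$$

Picard iteration and Kolmogorov's criterion thus give the usual theory [ALP, Z]. A Lipschitz equation whose input is continuous and known at the starting time has a unique continuous solution, with locally bounded conditional moments.

Put

$$\bar\pi(t)=\int_t^\infty\pi,\qquad L=\kappa\delta_0+\bar\pi(t)\,dt,\qquad \ell=L+\lambda\,dt.$$

Laplace transforms give $K*L=k*\ell=1$ and $k*L=R$. Let $N_t$ be the sum of $\mu(t)$ and an Itô process started at zero with coefficients in $L^2_{\rm loc}$. Stochastic Fubini gives $1*(k*dN)=k*N$. Therefore, as identities for almost every time,

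$$Y=k*dN\iff\ell*Y=N.\tag{5}$$

The same holds for the pair $(K,L)$. In particular, (1) is equivalent to $X=\xi R+k*(f(X)dt+\sigma(X)dW)$.

**Lemma 1.** Let $\mathsf a,\mathsf b$ be bounded predictable processes, and let $\mu$ be an $\mathcal F_0$-measurable locally finite signed measure. The equation

$$U=k*\mu+k*(\mathsf aU\,dt+\mathsf bU\,dW)\tag{6}$$

has an almost everywhere unique predictable solution with paths in $L^2_{\rm loc}$. With expectations conditional on $\mathcal F_0$, and $q\ge2$,

$$\int_0^T\|U_t\|_q^2\,dt\le C_{q,T}\int_0^T(k*\mu)^2.\tag{7}$$

Moreover:

(a) If $\mu\ge0$, then $U\ge0$.

(b) If $\mathsf a\le0$, then $E|U_t|\le(k*|\mu|)(t)$ for almost every $t$.

(c) If $|\mu|\le\bar\mu$ and $t\mapsto\bar\mu(t)$ is concave, then $E\operatorname{ess\,sup}_{[1,2]}|U|\le C\bar\mu(2)$.

*Proof.* By the Burkholder–Davis–Gundy (BDG), Minkowski and Young inequalities, the right side of (6) is a contraction for the norm $(\int_0^Te^{-\theta t}\|U_t\|_q^2dt)^{1/2}$ when $\theta$ is large. This gives existence, (7), and continuous dependence on the kernel and the input in $L^2(0,T)$. Uniqueness follows by stopping.

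(a) By continuous dependence, we may replace $k$ by $k_\varepsilon=k(\varepsilon+\cdot)$ and $\mu$ by a continuous density $u\ge0$. Since $1/\hat k_\varepsilon(z)=z/k(\varepsilon)+O(1)$ at infinity, (4) reads

$$1/\hat k_\varepsilon=\kappa_\varepsilon z+\lambda_\varepsilon-\hat\pi_\varepsilon,$$

with $\kappa_\varepsilon>0$ and $\pi_\varepsilon\ge0$ integrable. The equation becomes

$$\kappa_\varepsilon\,dU=(u+\pi_\varepsilon*U)\,dt+U\big((\mathsf a-\lambda_\varepsilon)\,dt+\mathsf b\,dW\big),\qquad U_0=0.$$

Variation of constants, with a stochastic exponential $\mathcal E>0$, gives

$$U_t=\kappa_\varepsilon^{-1}\mathcal E_t\int_0^t\mathcal E_s^{-1}(u+\pi_\varepsilon*U)(s)\,ds.$$

Pathwise, this is a linear Volterra equation with nonnegative input and a nonnegative, locally bounded kernel. Its Neumann series is nonnegative.

(b) By linearity and (a), $|U|$ is at most the solution with input $|\mu|$. Take expectations in the equation for that solution.

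(c) Normalize $\bar\mu(2)=1$. Then $\int_0^2\|U_t\|_q^2dt\le C$ by (7). The density of $\bar\mu$ at $s\in(0,2]$ is at most $1/s$, and $tk(t)\le1/\lambda$. Writing $t=(t-s)+s$ in the convolutions, we obtain on $(0,2]$

$$t\,|k*\mu|(t)\le2/\lambda,\qquad v\le C+Ck^2*v,\quad\text{where }v(t)=t^2\|U_t\|_q^2.$$

So $v$ is essentially bounded. For $t\in[1,2]$, split the last convolution in (6) at time $1/2$. Integration by parts bounds the earlier part uniformly in $t$. The later part has integrands bounded in every $L^q$, so Kolmogorov's criterion applies. ∎

## 3. Proof of Theorem A

We allow the coefficient $\varsigma(t)\sigma(x)$ with $\varsigma$ bounded. The constants depend on $\varsigma$ only through its bound.

**Step 1: restarting.** For a function $y$ on $(-\infty,s]$, define

$$\mu_s^y=\kappa y(s)\delta_0+\Big(\int_{-\infty}^s\pi(s+v-u)y(u)\,du\Big)dv,\qquad \mathcal P_sy(t)=(k*\mu_s^y)(t-s),\quad t>s.$$

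Since $\mu_s^1=L$, the map $y\mapsto\mathcal P_sy(t)$ is integration against a positive measure of mass $R(t-s)$. The function $\mathcal P_sy$ is continuous on $(s,\infty)$ whenever $\mu_s^{|y|}$ is locally finite.

Suppose $Y$ is continuous, equals $\xi$ before time $r$, and equals $\xi R(t-r)+\int_r^tk(t-u)\,dN_u$ afterwards, where $N$ is an Itô process. Then

$$Y_t=\mathcal P_sY(t)+\int_s^tk(t-u)\,dN_u,\qquad t>s\ge r.\tag{8}$$

This is immediate when $Y\equiv\xi$ and $dN=\lambda\xi\,dt$. By linearity we may therefore take $\xi=0$, and also $r=0$. Subtracting the identity $\ell*Y=N$ at time $s$ from the same identity at time $s+t$ gives

$$(\ell*Y_{s+\cdot})(t)=\mu_s^Y(t)+N_{s+t}-N_s.$$

Now (5) gives (8).

**Step 2: contraction.** Say that $X$ *solves the equation after $r$* if $\sup_{u\le t}E|X_u|<\infty$ for all $t$, and (8) holds with $dN=f(X)dt+\varsigma\sigma(X)dW$.

Let $\Delta$ be the difference of two such solutions, and put $e(t)=E|\Delta_t|$. For $s\ge r$, the process $\Delta_{s+\cdot}$ solves (6) with $\mu=\mu_s^\Delta$. Its coefficients are difference quotients of $f$ and $\varsigma\sigma$, so $\mathsf a\le0$. Lemma 1, with $\bar\mu=\mu_s^{|\Delta|}$, gives

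$$e(t)\le\mathcal P_se(t)\quad(t>s),\qquad E\sup_{[s+1,s+2]}|\Delta|\le C\mu_s^e(2)\le\frac C{k(2)}\mathcal P_se(s+2).\tag{9}$$

Here Fatou's lemma extends the first inequality from almost every $t$ to every $t$.

The function $R(\cdot-r)$, extended by $1$ before $r$, satisfies (8) with $N=0$. Hence, if $e\le A$ on $(-\infty,r]$,

$$e(t)\le AR(t-r)\quad(t\ge r),\qquad E\sup_{[t,t+1]}|\Delta|\le CAR(t-r)\quad(t\ge r+1).\tag{10}$$

**Step 3: a uniform first moment.** Let $X^r$ be the solution started from $0$ at time $r$, and set it to $0$ before $r$. Then $A_0=\sup_r\sup_{u\le r+1}E|X^r_u|$ is finite. Consider

$$y_r(t)=\int_{r-2}^{r-1}k(t-u)1_{\{u<t\}}\,du.$$

This function is at least $k(2)$ on $[r-1,r]$. By (8), it equals $\mathcal P_ry_r$ after $r$. Thus

$$E|X_t^{r-1}-X^r_t|\le A_0\,y_r(t)/k(2).$$

For $t\le r$ this holds by the definition of $A_0$, and for $t>r$ it follows from (9). Sum over $r+1,r+2,\dots$, and note that $X^{r+n}_t=0$ for large $n$. We obtain

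$$\sup_{r,t}E|X^r_t|\le\frac{A_0}{\lambda k(2)}.$$

**Step 4: existence.** Take $\varsigma=1$. By Step 3 and (10), $X^r$ converges as $r\to-\infty$, in $L^1$ and uniformly on compact intervals. Its limit $\bar X$ is continuous, adapted and bounded in $L^1$.

Passing to the limit shows that $\bar X$ satisfies (8) for all $s<t$. Since $E|\mathcal P_s\bar X(t)|\le CR(t-s)\to0$ as $s\to-\infty$, it satisfies (3). The construction commutes with the shift of Brownian increments. That shift is mixing, so $\bar X$ is stationary and mixing.

**Step 5: uniqueness.** Let $X$ be any solution of (3) in the stated class. Put $Y^r_t=\int_r^tk(t-u)\,dN_u$, where $dN=f(X)dt+\sigma(X)dW$.

By (3), the continuous function $t\mapsto X_t-Y_t^r$ on $[r,\infty)$ is $\mathcal F_r$-measurable. Thus $X$ has locally bounded second moments conditionally on $\mathcal F_r$, and

$$X_t-Y^r_t=E\Big[X_t-\int_r^tk(t-u)f(X_u)\,du\,\Big|\,\mathcal F_r\Big].$$

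It follows that $Y^r_t$ is bounded in $L^1$ uniformly in $(r,t)$, and uniformly integrable in $r$ for each $t$. So $Y^r_t\to X_t$ in $L^1$. Letting $r\to-\infty$ in (8) for $Y^r$ shows that $X$ solves the equation after every time. Then (10), with $r\to-\infty$, gives $X=\bar X$.

**Step 6: convergence.** The bound in (ii) is (10) with $r=0$. If $f\equiv\lambda m$, then $EX_t-m=(E\xi-m)R(t)$, so the rate is exact.

For (iii), both $X$ and $\bar X$ are bounded in $L^1$. Compare each with the solution of its own equation started from $0$ at time $t-T$. By (10), both errors on $[t,t+1]$ are at most $CR(T)$. By Gronwall's lemma and Kolmogorov's criterion, the two restarted solutions differ there by at most $C_T\sup_{u\ge t-T}|\varsigma(u)-\varsigma_\infty|$ in expected supremum. Let $t\to\infty$, and then $T\to\infty$. ∎

## 4. The dual martingale

From now on assume (2), and put $a=m-b$. Let $B,B'$ be independent Brownian motions. For a finite signed measure $\mu$ on $[0,\infty)$, define

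$$U^\mu=k*\mu+\beta k*(U^\mu dB),\qquad I_t^\mu=\beta\int_0^tU^\mu dB,\qquad Z_t^\mu=\beta\int_0^tU^\mu\,(a\,dB+\gamma\,dB').\tag{11}$$

These processes are linear in $\mu$. We write $\delta=\delta_0$, so that $U^\delta$ is the process in Theorem B.

For a subprobability $\rho$, put $M^\rho=1+I^\rho$. By (5), $\ell*U^\rho=\rho(\cdot)+I^\rho$. Since $U^\rho\ge0$,

$$M^\rho_t\ge1-\|\rho\|+\lambda\int_0^tU^\rho.$$

As $EU^\rho=k*\rho$, the right side increases to a variable of mean $1$. Hence $M^\rho$ is a nonnegative uniformly integrable martingale, and

$$M^\rho_\infty=1-\|\rho\|+\lambda\int_0^\infty U^\rho,\qquad E|M^\delta_\infty-M^\delta_T|\le2R(T).\tag{12}$$

For the last bound, note that both variables have mean $1$ and dominate $\lambda\int_0^TU^\delta$, which has mean $1-R(T)$.

In particular $\langle I^\mu\rangle_\infty<\infty$ almost surely for every $\mu$. So $Z^\mu_\infty$ exists.

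**Lemma 2 (duality).** For every finite signed measure $\mu$,

$$\int(\bar X_{-s}-m)\,\mu(ds)\overset d=Z^\mu_\infty.\tag{13}$$

Also $\mathcal R_h\overset d=Z_\infty^{\mu_h}$, where $\mu_h=\ell-\delta_h*\ell$.

*Proof.* Put $\tilde B=aB+\gamma B'$, and solve $Y=\beta k*(Y\,dB+d\tilde B)$. The driving martingale has bracket $\int\sigma(m+Y)^2dt$. By Lévy's characterization and strong uniqueness, $m+Y$ has the law of the solution $X$ of (1) with $\xi=m$.

Iterating the equation expands $\int_{[0,T]}Y_{T-s}\,\mu(ds)$ in $L^2$ as

$$\sum_{n\ge1}\beta^n\int_{T>s_1>\dots>s_n>0}(k*\mu)(T-s_1)\prod_{i<n}k(s_i-s_{i+1})\;dB_{s_1}\cdots dB_{s_{n-1}}\,d\tilde B_{s_n}.$$

Reversing the increments of $(B,B')$ on $[0,T]$ turns these multiple Wiener integrals into the expansion of $Z^\mu_T$. Letting $T\to\infty$ and using (10) gives (13).

By (5), $\int_{T-h}^T\sigma(X)\,dW=\int_{[0,T]}(X_{T-s}-m)\,\mu_h(ds)$. The measure $\mu_h$ is finite, because $\bar\pi$ is nonincreasing and locally integrable. Let $T\to\infty$ again, using Theorem A(ii). ∎

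Taking $\mu=\delta$, conditioning on $B$ and using (12) proves Theorem B(i).

### The memory at a level crossing

For a stopping time $\tau$, define on $\{\tau<\infty\}$

$$\mu^{(\tau)}(t)=\mu(\tau+t)+I^\mu_\tau-\int_0^\tau\big(\lambda+\bar\pi(\tau+t-u)\big)U^\mu_u\,du,\qquad t>0.\tag{14}$$

By (5), for almost every $t$,

$$(\ell*U^\mu_{\tau+\cdot})(t)=\mu^{(\tau)}(t)+I^\mu_{\tau+t}-I^\mu_\tau.$$

If $\mu\ge0$, the left side is nonnegative, so $\mu^{(\tau)}(0+)\ge0$. The function $\mu^{(\tau)}$ is then nondecreasing and at most $\|\mu\|+I^\mu_\tau$. It is concave if $\mu(\cdot)$ is concave. For general $\mu$, it is the distribution function of a finite signed measure, by linearity. By (5) and uniqueness, $U^\mu_{\tau+\cdot}$ solves (11) with input $\mu^{(\tau)}$ and the shifted Brownian motion.

Let $S$ be the set of subprobabilities $\rho$ whose distribution function is concave. With pointwise convergence of these functions on $(0,\infty)$, the space $S$ is compact and metrizable. Put

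$$S_\eta=\{\rho\in S:\rho(1)\ge\eta\},\qquad O_\eta=\{\rho\in S:\rho(\eta)>1-\eta\}.$$

The sets $O_\eta$, for $0<\eta\le\frac12$, form a neighbourhood base at $\delta$.

For $x\ge1$, let $\tau_x$ be the first time that $M^\rho$ equals $x$. If $\rho\in S$ and $\tau_x<\infty$, then $\rho_x:=\rho^{(\tau_x)}/x$ belongs to $S$. Given $\mathcal F_{\tau_x}$, the pair

$$\big(M^\rho_{\tau_x+\cdot},\ Z^\rho_{\tau_x+\cdot}-Z^\rho_{\tau_x}\big)/x$$

has the law of $(M,Z)$ with input $\rho_x$. Consequently the kernels

$$Q_xg(\rho)=E[g(\rho_x);\,\tau_x<\infty]$$

satisfy $Q_xQ_y=Q_{xy}$.

For any subprobability $\rho$, let $\zeta_\rho(x)$ be the probability that $M^\rho$ reaches $x$. Set $\zeta_\rho=1$ on $(0,1]$, and write $\zeta=\zeta_\delta$.

## 5. Power-law bounds

All constants in this section can be chosen uniformly for $\beta$ in a compact subset of $(0,\infty)$.

By linearity, $M^\rho_\infty=1-\|\rho\|+\int M^{\delta_s}_\infty\rho(ds)$, and each $M_\infty^{\delta_s}$ has the law of $M^\delta_\infty$. Optional stopping and Jensen's inequality give, for $y\ge1$,

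$$y\,\zeta_\rho(2y)\le E(M^\rho_\infty-y)_+\le E(M^\delta_\infty-y)_+\le y\,\zeta(y).\tag{15}$$

Restarting at $\tau_x$, and using (15) or Doob's inequality, gives the first two statements below for $x,y\ge1$. Uniform integrability gives the third.

$$\zeta(2xy)\le\zeta(x)\zeta(y),\qquad \zeta(xy)\le\zeta(x)/y,\qquad \lim_{x\to\infty}x\zeta(x)=0.\tag{16}$$

**Lemma 3 (diffuse profiles rarely grow).** The quantity

$$\omega(\eta)=\sup\{\zeta_\rho(2):\rho\in S,\ \rho(1)\le\eta\}$$

tends to $0$ as $\eta\to0$.

*Proof.* Fix $T\ge1$. The centred variables $I^{\delta_s}_{s+T}$ have a common variance $v_T$. They are orthogonal when their indices differ by at least $T$. By concavity, $\rho$ gives mass at most $2T\eta$ to any interval of length $2T$. Thus (12) gives

$$\zeta_\rho(2)\le E|I^\rho_\infty|\le2R(T)+(2T\eta\,v_T)^{1/2}.$$

Let $\eta\to0$, and then $T\to\infty$. ∎

**Lemma 4 (fast growth concentrates the profile).** Given $\eta,t,\varepsilon>0$ and $x_1\ge1$, there is $c>0$ with the following property. For $\rho\in S_\eta$ and $1\le x\le x_1$, with probability at least $c$,

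$$\tau_x<\infty\quad\text{and}\quad 1-\rho_x(t)\le\frac{1-\rho(t)}x+\varepsilon.$$

*Proof.* Choose $s\in(0,1]$ with $(\lambda+\bar\pi(t))\int_0^sk\le\varepsilon$. On $\{\tau_x\le s\}$,

$$\int_0^{\tau_x}U^\rho=\big(k*(\rho(\cdot)+I^\rho)\big)(\tau_x)\le x\int_0^sk.$$

Then (14) gives the required inequality. It remains to bound $P(M^\rho_s>x_1)$ from below.

Let $P^\theta$ give $B$ the drift $\theta>0$ on $[0,s]$, and let $D$ be its density. Positivity and concavity give $E^\theta U^\rho_u\ge(k*\rho)(u)\ge k(1)\eta u$ for $u\le s$. Choose $\theta$ so large that

$$E^\theta M^\rho_s\ge\beta\theta k(1)\eta s^2/2\ge2x_1.$$

Then

$$x_1\le E[DM^\rho_s;\,M^\rho_s>x_1]\le\|D\|_4\,\|M^\rho_s\|_4\,P(M^\rho_s>x_1)^{1/2}.$$

By (7), $\|M^\rho_s\|_4$ is bounded uniformly in $\rho$. ∎

**Lemma 5.** We have

$$\zeta(2x)\ge c\,\zeta(x)\quad(x>0),\qquad Q_x(\delta,O_\eta)\ge c(\eta)\,\zeta(x)\quad(x\ge4/\eta).\tag{17}$$

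*Proof.* By Lemma 4, $Q_2(\rho,S_{1/4})\ge c_\eta>0$ for $\rho\in S_\eta$. Put $s_n=Q_{2^n}(\delta,S_{1/4})$ and $z_n=\zeta(2^n)$. Then $s_{n+1}\ge c_{1/4}s_n$.

Choose $\eta'$ with $\omega(\eta')\le c_{1/4}/2$. Distinguishing whether the profile at level $2^n$ lies in $S_{\eta'}$ gives

$$z_{n+1}\le\frac{s_{n+1}}{c_{\eta'}}+\frac{c_{1/4}}2z_n,\qquad\text{hence}\qquad\frac{z_{n+1}}{s_{n+1}}\le\frac1{c_{\eta'}}+\frac12\,\frac{z_n}{s_n}.$$

So $z_n\le Cs_n$, and $z_{n+1}\ge s_{n+1}\ge cz_n$. Since $\zeta$ is monotone, this proves the first bound.

For the second, write $x=2^ny$ with $y\in[4/\eta,8/\eta]$. Lemma 4 bounds $Q_y(\rho,O_\eta)$ from below, uniformly over these $y$ and over $\rho\in S_{1/4}$. ∎

Fix $q\ge2$ with $\zeta(x/2)\le2^q\zeta(x)$ for all $x$. By (16) and (17), for $x\ge1$ and $v>0$,

$$x^{-q}\le C\zeta(x),\qquad \zeta(x/v)\le C(v+v^q)\zeta(x).$$

**Lemma 6 (continuity of tails).** For $x\ge1$,

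$$P(\sup|I^\mu|>x)\le C(v+v^q)\zeta(x),\qquad v=\|\mu\|.\tag{18}$$

If $\mu$ is supported in $[0,n]$, then also

$$P(\sup|I^\mu|>x)\le C_n(v+v^q)\zeta(x),\qquad v=\|k*\mu\|_2.\tag{19}$$

Finally, $\sup_{x\ge6}P(\sup|I^{\rho-\rho'}|>x)/\zeta(x)$ tends to $0$, uniformly, as the distance between $\rho,\rho'\in S$ tends to $0$.

*Proof.* For (18), write $I^\mu=v(M^{\mu^+/v}-M^{\mu^-/v})$, a difference of nonnegative martingales. By (15), the probability is at most $2\zeta(x/2v)$.

For (19), note that for almost every $s\in[n,n+1]$ we have $\mu(n)+I^\mu_s=(\ell*U^\mu)(s)$ almost surely. Substituting in (14) gives $\|\mu^{(s)}\|\le V_s:=(L*|U^\mu|)(s)$. By (7),

$$\int_n^{n+1}\|V_s\|_q\,ds\le L(n+1)\int_0^{n+1}\|U^\mu_u\|_q\,du\le C_nv.$$

Choose such a deterministic $s$ with $\|V_s\|_q\le C_nv$. Before $s$, use BDG and (7). After $s$, use (18) conditionally on $\mathcal F_s$. The probability in (19) is then at most $C_nv^qx^{-q}+CE(V_s+V_s^q)\zeta(x)$, as required.

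For the last claim, split $\rho$ and $\rho'$ at $n$. The restriction of $\rho$ to $(n,\infty)$ is a translate of some $\tilde\rho\in S$ with $\tilde\rho(1)\le1/n$. Restarting at $\tau_2$ and using (15), we get for $x\ge2$

$$P(\sup|I^{\tilde\rho}|>x)\le\omega(1/n)\zeta(x/4)\le C\omega(1/n)\zeta(x).$$

The same holds for $\rho'$. Choose $n$ large, using Lemma 3.

The map $\rho\mapsto k*(\rho|_{[0,n]})$ is uniformly continuous from $S$ to $L^2$, because translation is continuous in $L^2$ and $S$ is compact. So (19) controls the remaining part. ∎

**Proposition 7.** There are $p\in(1,\infty)$ and $\eta_0>0$ such that, for $x\ge1$,

$$\zeta_\rho(x)\le Cx^{-p}\quad(\rho\in S),\qquad \zeta_\rho(x)\ge cx^{-p}\quad(\rho\in O_{\eta_0}).\tag{20}$$

*Proof.* By Lemmas 5 and 6, for small $\eta_0$, $\rho\in O_{\eta_0}$ and $y\ge6$,

$$\zeta_\rho(y)\ge\zeta(2y)-P(\sup|I^{\rho-\delta}|>y)\ge c\,\zeta(y).$$

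Together with (17), this gives $\zeta(xy)\ge c\,\zeta(x)\zeta(y)$ for large $x,y$. The first bound in (17) extends it to all $x,y\ge1$. By (16) and (17), also $\zeta(xy)\le C\zeta(x)\zeta(y)$.

Fekete's lemma, applied in both directions to $r\mapsto\log\zeta(e^r)$, gives $|\log\zeta(x)+p\log x|\le C$ for some finite $p$. Since $x\zeta(x)\to0$, we have $p>1$. The upper bound for general $\rho$ follows from (15). ∎

By (20) and Doob's inequality, for $r>1$ the martingale $M^\delta$ is bounded in $L^r$ exactly when $r<p$. By (12), this $p$ is the index in Theorem B.

**Proof of Theorem B(iii).** Put $\psi_\beta(y)=E(M_\infty^\delta-y)_+$. It is continuous in $\beta$, by (12) and the $L^2$-continuity of $M^\delta_T$ in $\beta$. By (15) and (20),

$$1-\frac{\log\psi_\beta(y)}{\log y}\longrightarrow p\qquad(y\to\infty),$$

locally uniformly in $\beta$. So $p$ is continuous.

Itô's isometry gives $\sup_TE(M^\delta_T)^2=\sum_{n\ge0}\nu^n$. Thus $p>2$ exactly when $\nu<1$. By continuity, $p=2$ at $\nu=1$.

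Replacing $\beta$ by $\theta\beta$, with $0<\theta<1$, multiplies the $n$th chaos of $M^\delta_T$ by $\theta^n$. By Nelson's hypercontractivity theorem [Ne], this operation is a contraction from $L^r$ to $L^{1+(r-1)/\theta^2}$. Therefore $p(\theta\beta)-1\ge\theta^{-2}(p(\beta)-1)$, which says that $\nu(p-1)$ is nonincreasing. Strict monotonicity of $p$ and its limits at $0$ and $\infty$ follow. ∎

## 6. The renewal theorem

**Lemma 8.** Let $N,N'$ be continuous local martingales started at $0$ with the same bracket. Let $Y,Y'$ be any two of $\sup|N|$, $\sup|N'|$ and $\langle N\rangle_\infty^{1/2}$. If $P(Y>x)\le\varepsilon x^{-p}$ for $x\ge x_0$, then

$$P(Y'>x)\le C\big(\varepsilon+x_0^{p+1}/x\big)x^{-p},\qquad x\ge2x_0.$$

If $N$ is uniformly integrable, this also holds for $Y=|N_\infty|$ and $Y'=\sup|N|$.

*Proof.* Stop when the running version of $Y$ exceeds $x$. BDG gives

$$P(Y'>x)\le P(Y>x)+Cx^{-p-1}E(Y\wedge x)^{p+1}.$$

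In the last case, Doob's inequality gives $P(Y'>x)\le2x^{-1}E(Y-x/2)_+$. Integrate the assumed tail bound. ∎

Since $\langle Z^\mu\rangle=(a^2+\gamma^2)\langle I^\mu\rangle$, the estimates of Lemma 6 carry over to $Z^\mu_\infty$ for large $x$.

Call $\phi\in C^1(\mathbb R)$ a *test function* if it vanishes near $0$ and $\phi'$ has compact support. Then, for small $\varepsilon>0$,

$$|\phi(z)-\phi(z')|\le C\varepsilon\,1_{\{|z|>c\}}+C\,1_{\{|z-z'|>\varepsilon\}}.\tag{21}$$

Define

$$F(x,\mu)=x^pE\,\phi(Z^\mu_\infty/x),\qquad T_y=y^pQ_y.$$

By (20), the $T_y$ form a uniformly bounded semigroup of positive operators on the bounded Borel functions on $S$.

**Proposition 9.** For every test function, $F(x,\delta)$ converges as $x\to\infty$.

*Proof.* **Step 1: approximate invariance.** We claim that

$$\epsilon(x):=\sup_{y\ge1}\ \sup_{\rho\in S}\big|F(xy,\rho)-T_yF(x,\cdot)(\rho)\big|\longrightarrow0\qquad(x\to\infty).\tag{22}$$

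By the restart property,

$$T_yF(x,\cdot)(\rho)=(xy)^pE\,\phi\big((Z^\rho_\infty-Z^\rho_{\tau_y})/(xy)\big),$$

where the argument of $\phi$ is zero on $\{\tau_y=\infty\}$. By BDG and (20),

$$E|Z^\rho_{\tau_y}|^{p+1}\le CE(y\wedge\sup M^\rho)^{p+1}\le Cy.$$

So (21) gives $\epsilon(x)\le C\varepsilon+C\varepsilon^{-p-1}/x$. This proves (22).

**Step 2: compactness.** By Lemmas 6 and 8, $F$ is bounded on $(0,\infty)\times S$. So is $x\,\partial_xF$, because $\phi'$ is supported in a compact set away from zero. The same lemmas and (21) show that $F(x,\cdot)$ is asymptotically uniformly equicontinuous as $x\to\infty$.

By the Arzelà–Ascoli argument, there are $x_n\to\infty$ such that

$$F(x_nx,\rho)\longrightarrow G(x,\rho)$$

locally uniformly on $(0,\infty)\times S$. The limit is bounded, continuous and Lipschitz in $\log x$. By (22), $G(xy,\cdot)=T_yG(x,\cdot)$.

**Step 3: increments of $G$ do not change sign at $\delta$.** Fix $\theta>1$, and define the following functions on $S$:

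$$d_x=F(\theta x,\cdot)-F(x,\cdot),\qquad D_x=G(\theta x,\cdot)-G(x,\cdot).$$

For bounded Borel $g$, put $\Lambda g=\liminf_{y\to\infty}T_yg(\delta)$. This functional is monotone, superadditive, Lipschitz in the supremum norm, and invariant under each $T_y$. By (17) and (20), $\Lambda1_{O_\eta}>0$ for every $\eta$.

By (22), for all $y\ge1$,

$$\Lambda|d_{xy}|\le\Lambda|d_x|+\epsilon(x)+\epsilon(\theta x).$$

Hence $\Lambda|d_x|$ converges as $x\to\infty$. It follows that $\Lambda|D_x|=\lim_n\Lambda|d_{x_nx}|$ does not depend on $x$.

Suppose that $D_x(\delta)<0<D_{xy}(\delta)$ for some $x>0$ and $y>1$. Choose $\eta$ so that $D_x\le-c<0$ and $D_{xy}\ge0$ on $O_\eta$. Lemma 4, with $t=\eta$ and $\varepsilon=\eta(1-1/y)$, gives

$$\inf_{\rho\in O_\eta}Q_y(\rho,O_\eta)>0.$$

Now $T_y|D_x|\ge|D_{xy}|$ everywhere, and $T_y|D_x|=|D_{xy}|+2T_y(D_x)_-$ on $O_\eta$. Therefore

$$T_y|D_x|\ge|D_{xy}|+c'1_{O_\eta}$$

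for some $c'>0$. Applying $\Lambda$ gives $\Lambda|D_x|>\Lambda|D_{xy}|$, a contradiction. The opposite change of sign is excluded in the same way.

**Step 4: conclusion.** By Step 3, the bounded sequence $j\mapsto G(\theta^j,\delta)$ is monotone for every $\theta>1$, so it converges. The oscillation of $G(\cdot,\delta)$ at infinity is therefore at most $C\log\theta$. Letting $\theta\downarrow1$ shows that $G(y,\delta)$ converges as $y\to\infty$. Finally,

$$\sup_{y\ge1}|F(x_ny,\delta)-G(y,\delta)|\le\epsilon(x_n)+C\sup_S|F(x_n,\cdot)-G(1,\cdot)|\longrightarrow0.$$

So $F(x,\delta)$ converges to the same limit. ∎

## 7. Proof of Theorem B(ii)

Write $\operatorname{tail}(Y)=\limsup_{x\to\infty}x^pP(|Y|>x)$. For a fixed test function, let

$$\operatorname{osc}(\mu)=\limsup_{x\to\infty}F(x,\mu)-\liminf_{x\to\infty}F(x,\mu).$$

By (21),

$$|\operatorname{osc}(\mu)-\operatorname{osc}(\mu')|\le C\varepsilon\operatorname{tail}(Z^\mu_\infty)+C\varepsilon^{-p}\operatorname{tail}(Z_\infty^{\mu-\mu'}).\tag{23}$$

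Proposition 9, applied to $\phi(\theta\,\cdot)$, gives $\operatorname{osc}(\theta\delta)=0$ for all real $\theta$. We first show that $\operatorname{osc}(\mu)=0$ for every $\mu$.

**Reduction.** By (18), (19), Lemma 8 and (23), it suffices to treat compactly supported step densities. Indeed, we can truncate $\mu$ and then approximate it weakly by such densities with bounded total variation; the convolutions with $k$ then converge in $L^2$.

A step density is a difference of two nonnegative nonincreasing ones. After rescaling $\phi$, we may thus assume that $\mu=\rho^+-\rho^-$, where $\rho^+$, $\rho^-$ and $\rho=\rho^++\rho^-$ belong to $S$.

Let $\tau_y$ refer to $M^\rho$, and put $\rho_y^\pm=(\rho^\pm)^{(\tau_y)}/y$. These profiles lie in $S$, and their sum is $\rho_y$.

**Large growth passes near $\delta$.** Fix $\eta\le\eta_0$. Let $\mathsf n$ be the first $n\ge0$ with $\tau_{2^n}<\infty$ and $\rho_{2^n}\in O_\eta$. Put

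$$w_n=2^{np}P(\mathsf n=n),\qquad u_n=2^{np}P(\tau_{2^n}<\infty,\ \mathsf n>n).$$

By (20), $u_n\le C$. Restarting at level $2^{\mathsf n}$ also gives

$$c\sum_{n\le j}w_n\le2^{jp}\zeta_\rho(2^j)\le C,$$

with constants independent of $\eta$ and $j$.

By Lemma 4, a profile in $S_{\eta'}$ reaches $O_\eta$ at a later dyadic level with probability bounded below. Distinguishing whether $\rho_{2^n}\in S_{\eta'}$ therefore gives

$$u_{n+1}\le C\omega(\eta')+C_{\eta,\eta'}\sum_{j>n}w_j.$$

Let $n\to\infty$, and then $\eta'\to0$. By Lemma 3, $u_n\to0$.

**Existence of the limits.** Fix $j$, and let $\tau=\tau_{2^{\mathsf n\wedge j}}$. The variable $Z^\mu_\tau$ has all moments, because $|U^\mu|\le U^\rho$ and $M^\rho$ is bounded up to $\tau$. By (21) and the restart property, as $x\to\infty$,

$$F(x,\mu)=\sum_{n\le j}2^{np}E\big[F(2^{-n}x,\rho^+_{2^n}-\rho^-_{2^n});\,\mathsf n=n\big]+O(u_j)+o(1).$$

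Apply Fatou's lemma, and then let $j\to\infty$. This gives

$$\operatorname{osc}(\mu)\le C\sup\{\operatorname{osc}(\tilde\rho^+-\tilde\rho^-):\ \tilde\rho^\pm\in S,\ \tilde\rho^++\tilde\rho^-\in O_\eta\}.$$

The distribution functions $\tilde\rho^\pm$ vary by at most $\eta$ on $[\eta,\infty)$. So, as $\eta\to0$, they are uniformly close in $S$ to multiples of $\delta$. By Lemmas 6 and 8 and (23), the supremum tends to $0$. Hence $\operatorname{osc}(\mu)=0$.

Now choose a test function with $1_{[1+\varepsilon,\infty)}\le\phi\le1_{(1,\infty)}$. Then

$$\limsup_{x\to\infty}x^pP(Z^\mu_\infty>x)\le(1+\varepsilon)^p\lim_{x\to\infty}F(x,\mu)\le(1+\varepsilon)^p\liminf_{x\to\infty}x^pP(Z^\mu_\infty>x).$$

So $x^pP(Z^\mu_\infty>x)$ converges. Replacing $\mu$ by $-\mu$ handles the lower tail. Adding a constant to a variable does not change these limits. By Lemma 2, all the limits in Theorem B(ii) exist and are finite.

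**Positivity of the constants.** Given $B$, the variable $Z^\mu_\infty$ is normal, with mean $aI^\mu_\infty$ and variance $\gamma^2\langle I^\mu\rangle_\infty$. So for each $A>0$ there is $c_A>0$ such that

$$P(\pm Z^\mu_\infty>x)\ge c_A\Big[P\big(\langle I^\mu\rangle_\infty^{1/2}>x\big)-P\big(|I^\mu_\infty|>Ax\big)\Big].$$

Suppose that either one-sided limit is zero. Then $\operatorname{tail}(\langle I^\mu\rangle_\infty^{1/2})\le CA^{-p}$ for every $A$. Lemma 8 gives

$$\operatorname{tail}(\sup|I^\mu|)=\operatorname{tail}(Z^\mu_\infty)=0.$$

For $\mu=\delta$ this contradicts (20). Hence $C_\pm>0$.

For $\mu=\mu_h$ it would give $\operatorname{tail}(\mathcal R_h)=0$. The process $(\mathcal R_t)_{t\le h}$ is a uniformly integrable martingale, since it is square integrable conditionally on $\mathcal F_0$ and $\mathcal R_h\in L^1$. Lemma 8 would then give

$$\operatorname{tail}\Big(\Big(\int_0^h\sigma(\bar X_s)^2ds\Big)^{1/2}\Big)=0.$$

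Let $\rho^\varepsilon\in S$ be the uniform law on $[0,\varepsilon]$, with $\varepsilon\le h$. Since $\sigma(x)\ge\beta|x-b|$, the Cauchy–Schwarz inequality, stationarity and (13) would give $\operatorname{tail}(Z_\infty^{\rho^\varepsilon})=0$. But $\rho^\varepsilon\to\delta$ in $S$, so Lemmas 6 and 8 would give $\operatorname{tail}(Z^\delta_\infty)=0$. This contradicts $C_+>0$. Hence $C_{h,\pm}>0$. ∎

## References

- [ADY] L. Alili, D. Dufresne, M. Yor, Sur l'identité de Bougerol pour les fonctionnelles exponentielles du mouvement brownien avec drift, in *Exponential Functionals and Principal Values Related to Brownian Motion*, 1997.
- [Al] A. Alfonsi, Nonnegativity preserving convolution kernels. Application to stochastic Volterra equations in closed convex domains and their approximation, preprint, 2023.
- [ALP] E. Abi Jaber, M. Larsson, S. Pulido, Affine Volterra processes, *Ann. Appl. Probab.* 29 (2019).
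- [BBCF] L. A. Bianchi, S. Bonaccorsi, O. Cañadas, M. Friesen, Limit theorems for stochastic Volterra processes, arXiv:2509.08466.
- [BBF] L. A. Bianchi, S. Bonaccorsi, M. Friesen, Limits of stochastic Volterra equations driven by Gaussian noise, arXiv:2311.07358.
- [CF] O. Cañadas, M. Friesen, Comparison principles for stochastic Volterra equations, arXiv:2403.15801.
- [CSZ] F. Caravenna, R. Sun, N. Zygouras, Polynomial chaos and scaling limits of disordered systems, arXiv:1312.3357.
- [FJ] M. Friesen, P. Jin, Volterra square-root process: stationarity and regularity of the law, *Ann. Appl. Probab.* 34 (2024).
- [FS] J. L. Forman, M. Sørensen, The Pearson diffusions: a class of statistically tractable diffusion processes, *Scand. J. Statist.* 35 (2008).
- [GJR] J. Gatheral, P. Jusselin, M. Rosenbaum, The quadratic rough Heston model and the joint S&P 500/VIX smile calibration problem, arXiv:2001.01789.
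- [Go] C. M. Goldie, Implicit renewal theory and tails of solutions of random equations, *Ann. Appl. Probab.* 1 (1991).
- [GP] E. Gnabeyeu, G. Pagès, On a stationarity theory for stochastic Volterra integral equations with affine drift, arXiv:2511.03474.
- [GPR] E. Gnabeyeu, G. Pagès, M. Rosenbaum, On inhomogeneous affine Volterra processes: stationarity and applications to the Volterra Heston model, arXiv:2512.09590.
- [Ha] Y. Hamaguchi, Exponential ergodicity and finite-dimensional approximation for Markovian lifts of stochastic Volterra equations, arXiv:2603.03268.
- [JL] S. Junk, H. Lacoin, The tail distribution of the partition function for directed polymers in the weak disorder phase, arXiv:2405.04335.
- [JPS] A. Jacquier, A. Pannier, K. Spiliopoulos, On the ergodic behaviour of affine Volterra processes, arXiv:2204.05270.
- [Ju] S. Junk, New characterization of the weak disorder phase of directed polymers in bounded random environments, *Comm. Math. Phys.* 389 (2022).
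- [Ke] H. Kesten, Random difference equations and renewal theory for products of random matrices, *Acta Math.* 131 (1973).
- [Ne] E. Nelson, The free Markoff field, *J. Funct. Anal.* 12 (1973).
- [P] G. Pagès, Volterra equations with affine drift: looking for stationarity. Application to the quadratic rough Heston model, arXiv:2401.15021.
- [SSV] R. Schilling, R. Song, Z. Vondraček, *Bernstein Functions*, 2nd ed., de Gruyter, 2012.
- [Z] X. Zhang, Stochastic Volterra equations in Banach spaces and stochastic partial differential equation, *J. Funct. Anal.* 258 (2010).
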